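\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[Partial derivatives of products of independent polynomials]
{A product of algebraically independent polynomials of bounded degree has exponentially many partial derivatives}
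\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shpilka asked whether the partial derivatives of a product of $k$ algebraically independent complex polynomials always span a space of dimension exponential in $k$. Even for quadratic factors, the best published bound is $\exp(\Omega(k^{1/6}))$, due to Shalmon and Shpilka. We answer the question affirmatively for factors of any fixed degree: if the factors have degree at most $d$, the dimension is at least $2^{\lfloor k/(128d^2)\rfloor}$. The proof degenerates the product along a flag of subvarieties, which is chosen one step at a time by counting poles on lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\BC[x_1,\dots,x_n]$. For $f\in R$, let $\partial^*(f)\subset R$ denote the span of the partial derivatives of $f$ of all orders, including $f$ itself. The basic example is the monomial $x_1\cdots x_k$, for which this space has dimension $2^k$. Shpilka asked whether the dimension remains exponential when the variables are replaced by algebraically independent polynomials. The question was recorded by Chaugule, Kumar, Limaye, Mohapatra, She and Srinivasan, and it is stated as a conjecture in \cite{SS}.

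\begin{conjecture}\label{conj} \cite[Question 42]{CKLMSS}
If $f_1,\dots,f_k\in R$ are algebraically independent, then
$$\dim\partial^*(f_1\cdots f_k)\geq \exp(\Omega(k)).$$
\end{conjecture}

In \cite{CKLMSS} the bound $2^k$ is proved when the $f_i$ have a common zero at which their differentials are linearly independent. The lowest order term of the product at such a point is a product of independent linear forms. This hypothesis can be arranged by adding general constants to the $f_i$, but it need not hold for the $f_i$ themselves. For instance, the polynomials
\begin{equation}\label{ex1}
x_1,\quad 1+x_1x_2,\quad \dots,\quad 1+x_1x_k
\end{equation}
have no common zero, and the differentials of $x_1,\ x_1+x_2^2,\dots,\ x_1+x_k^2$ all coincide at the common zeros.

The first bound for nonlinear factors without such a hypothesis is due to Shalmon and Shpilka \cite{SS}. They proved that $\dim\partial^*(f)\geq\exp(\Omega(r^{1/6}))$ when $f$ is a product of $r$ linearly independent quadratics. We prove Conjecture \ref{conj} for factors of every fixed degree.

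\subsection{The method of partial derivatives}
The dimension of $\partial^*(f)$ was introduced as a complexity measure by Nisan and Wigderson \cite{NW}. In algebraic geometry it goes back to the catalecticants of Sylvester, see \cite{IK}. Upper bounds for a product follow from the Leibniz rule. Lower bounds are harder, because the terms of the Leibniz rule may cancel.

Let $V$ be the span of $\partial/\partial x_1,\dots,\partial/\partial x_n$, so that $\Sym(V)$ is the ring of differential operators with constant coefficients. Then $\partial^*(f)$ is isomorphic to the quotient of $\Sym(V)$ by the ideal of operators annihilating $f$, the \emph{apolar ideal}. We bound its dimension by finding a large subspace $Y\subset V$ such that $\Sym(Y)$ contains no nonzero element of low degree of this ideal. For products of linear forms, lower bounds on the initial degree of the apolar ideal are given in \cite{DFP,BTW}.

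\subsection{Statement of the results}
We allow the factors to be inhomogeneous, reducible or repeated.

\begin{theorem}\label{main}
Let $f_1,\dots,f_N\in R$ be nonzero polynomials of degree at most $d$ that generate a field of transcendence degree $k\geq1$ over $\BC$. Put
$$f=f_1\cdots f_N,\qquad m=\left\lfloor\frac{k^2}{128Nd^2}\right\rfloor .$$
If $Y\subset V$ is a general subspace of dimension $m$, then no nonzero element of $\Sym(Y)$ of degree at most $m$ annihilates $f$. In particular,
$$\dim\partial^*(f)\geq\binom{2m}{m}.$$
\end{theorem}

Taking $N=k$ gives:

\begin{corollary}\label{cor}
If $f_1,\dots,f_k\in R$ are algebraically independent and have degree at most $d$, then
$$\dim\partial^*(f_1\cdots f_k)\geq 2^{\lfloor k/(128d^2)\rfloor}.$$
\end{corollary}

For fixed $d$ this is optimal up to the constant in the exponent, as $x_1\cdots x_k$ shows. The bound does not depend on $n$, and it is $\exp(k^{1-o(1)})$ as long as $d=k^{o(1)}$. We do not prove a bound that is uniform in $d$, so Conjecture \ref{conj} remains open for factors of unbounded degree.

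\begin{remark}
The derivatives of order exactly $m$ of a sum of $r$ powers of affine linear forms span a space of dimension at most $r$. So when $m\geq 1$, any such expression for the polynomial $f$ of Theorem \ref{main} has at least $\binom{2m-1}{m}$ terms.
\end{remark}

Theorem \ref{main} says nothing when $N$ is much larger than $k^2$. We complement it with a weaker, elementary bound that holds for all multiples.

\begin{proposition}\label{multiples}
Suppose that a nonzero $f\in R$ has $k$ algebraically independent divisors of degree at most $d$. If $q$ is a positive integer with $(q-1)\binom{q+d-1}{d-1}<k$, then $\dim\partial^*(f)\geq2^q$.

Consequently, for fixed $d$, every nonzero multiple $f$ of a product of $r$ linearly independent polynomials of degree at most $d$ has $\dim\partial^*(f)\geq\exp(\Omega(r^{1/d^2}))$.
\end{proposition}

For $d=2$ this improves the exponent $1/6$ of \cite{SS} to $1/4$.

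\subsection{Overview of the proof}
Let $G\in\Sym(Y)$ be nonzero of degree at most $m$. We form a polynomial $f*G$ in auxiliary variables $\xi_1,\dots,\xi_m$, with coefficients in $R$, whose constant term is $G$ applied to $f$. We then take initial terms of $f*G$ along a flag of subvarieties, each a divisor in the previous one on which a new factor vanishes. The flag is chosen so that the degree in $\xi$ drops at every step. At the end only the constant term is left, so that term is nonzero.

There are three ingredients.
\begin{itemize}
\item The factors have low degree, so the members of a short flag contain many lines. Algebraic independence forces the remaining factors to have many distinct roots on these lines, and most roots give a way to extend the flag (\S\ref{seclines}).
\item The degree in $\xi$ drops at a divisor where a certain logarithmic derivative of the remaining factors has a pole. The derivative is taken along a vector field with values in $Y$ (\S\ref{secproof}).
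\item Such a logarithmic derivative has many poles. Otherwise we could take $m$ further steps avoiding all of them, and this would impose $m$ independent linear conditions on a nonzero vector of $Y$ (\S\ref{secflags} and \S\ref{secpoles}).
\end{itemize}
The flags replace the transversal common zero of \cite{CKLMSS}, and no transversality is required. Valuations attached to flags are standard, see e.g.\ \cite{LM}, and the third ingredient is a variant of the notion of a logarithmic vector field \cite{Saito}. Proposition \ref{multiples} is proved in \S\ref{secmult}.

\medskip

Until \S\ref{secmult} we keep the notation of Theorem \ref{main} and assume $m\geq1$, the case $m=0$ being trivial. We put
$$K=\BC(x_1,\dots,x_n),\qquad T=\frac{16Nd}{k},\qquad c=2md.$$
Since $N\geq k$, we have
\begin{equation}\label{numbers}
mTd\leq\frac k8,\qquad c\leq\frac{k}{64}.
\end{equation}

Valuations are written additively and are trivial on $\BC$. The ring of a valuation $v$ is $\cO_v$, and its maximal ideal is $\fm_v$. We use the basic facts on extensions and compositions of valuations in \cite[Chapter VI]{ZS}. We also use that in characteristic zero, the transcendence degree of a finite set of elements equals the dimension of the span of their differentials \cite[\S26]{Mat}.

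\section{Flags}\label{secflags}

Write $\partial_a=\partial/\partial x_a$. The Jacobian matrix $J=(\partial_af_i)$ has rank $k$ over $K$. For a point $z$ with coordinates in a field containing $\BC$, define its \emph{weight} to be
$$\omega(z)=\#\{i: f_i(z)=0\}+\bigl(k-\rank J(z)\bigr).$$
Both summands are nonnegative.

\begin{definition}
A \emph{flag} $F$ of length $j\geq0$ consists of domains $A_0=R,A_1,\dots,A_j$ and height one primes $\fp_l\subset A_{l-1}$, $1\leq l\leq j$, such that
\begin{itemize}
\item $A_l$ is the normalization of $A_{l-1}/\fp_l$, and
\item for some $i$, the image of $f_i$ in $A_{l-1}$ is a nonzero element of $\fp_l$.
\end{itemize}
Let $i_l$ be the least such $i$, and put $I(F)=\{i_1,\dots,i_j\}$.
\end{definition}

The ring $A_j$ is a normal affine domain of dimension $n-j$, and it is finite over the image of $R$. There are only finitely many flags. We write $\kappa=\kappa(F)$ for the fraction field of $A_j$ and $\bx\in A_j^n$ for the image of $x=(x_1,\dots,x_n)$. We put
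$$S(F)=\{i:f_i(\bx)=0\},\qquad \omega(F)=\omega(\bx).$$
The \emph{trivial flag}, of length zero, has weight zero.

The prime $\fp_l$ defines a discrete valuation on the fraction field of $A_{l-1}$, whose residue field is the fraction field of $A_l$. Composing these gives a valuation $v$ on $K$ with residue field $\kappa$. It is nonnegative on $R$, and the residue of $g\in R$ is $g(\bx)$. Its value group is $\mathbb Z^j$, ordered lexicographically. The first $l-1$ entries of $v(f_{i_l})$ are zero and the $l$-th is positive. Hence the values $v(f_i)$, $i\in I(F)$, are linearly independent.

In the same way, a flag $F'$ that extends $F$ defines a valuation on $\kappa(F)$ with residue field $\kappa(F')$. We call the elements of its valuation ring \emph{integral for $F'$}.

\begin{example}
For the polynomials \eqref{ex1}, the flag given by the prime $(1+x_1x_2)$ has weight $1$. The flag given by $(x_1)$ has weight $k$. It cannot be extended, because all the other factors are constant on $x_1=0$. We keep track of weights in order to avoid steps of the second kind.
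\end{example}

For $\theta\in\kappa^n$ and $g\in R$ with $g(\bx)\neq0$, define the logarithmic derivative
$$\theta[g]=\frac{\sum_a\theta_a\,(\partial_ag)(\bx)}{g(\bx)}\in\kappa .$$
It satisfies $\theta[gg']=\theta[g]+\theta[g']$. We do not assume that $\theta$ is tangent to the last member of the flag.

\begin{lemma}\label{codim}
Let $F=F_0,F_1,\dots,F_m$ be flags, each extending the previous one by one step. Let $\cO\subset\kappa(F)$ be the ring of elements integral for $F_m$, and put
\begin{equation}\label{hl}
h_l=\prod_{i\in S(F_l)\setminus S(F_{l-1})}f_i .
\end{equation}
Let $E(F,F_m)\subset\kappa(F_m)^n$ be the set of residues of the vectors $\theta\in\cO^n$ such that $\theta[h_l]\in\cO$ for $1\leq l\leq m$. Then $E(F,F_m)$ is a linear subspace of codimension at least $m$.
\end{lemma}

\begin{proof}
The set is the image of an $\cO$-module, so it is a subspace. Applying Cohen's structure theorem \cite[\S28]{Mat} to each of the $m$ discrete valuations gives an embedding over $\BC$
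$$\kappa(F)\subset\kappa(F_m)((t_m))\cdots((t_1)),$$
under which the valuation of $\cO$ is the lexicographically least exponent of a series. Let $\widetilde\cO$ and $\widetilde\fm$ be the corresponding valuation ring and maximal ideal in the series field. The derivations $D_l=t_l\,\partial/\partial t_l$ map $\widetilde\cO$ into $\widetilde\fm$. It follows that if $z$ has valuation $(\gamma_1,\dots,\gamma_m)$, then $D_lz/z\equiv\gamma_l\pmod{\widetilde\fm}$.

Let $\Phi$ be the $m\times n$ matrix with entries $(\partial_ah_l)(\bx)/h_l(\bx)$. Let $X$ be the $n\times m$ matrix with entries $D_l\bx_a\in\widetilde\fm$. By the chain rule, the $l$-th row of $\Phi X$ is congruent modulo $\widetilde\fm$ to the valuation of $h_l(\bx)$. The first $l-1$ entries of this valuation vanish and the $l$-th is positive. So $\Phi X$ has entries in $\widetilde\cO$ and is invertible modulo $\widetilde\fm$.

Suppose that $\dim E(F,F_m)\geq n-m+1$. Lifting a suitable basis of $\kappa(F_m)^n$, we get $B\in GL_n(\cO)$ such that $\Phi B=(\Phi'\ \ \Phi'')$, where $\Phi'$ has entries in $\cO$ and $\Phi''$ has $m-1$ columns. Split the rows of $B^{-1}X$ into corresponding blocks $X'$ and $X''$. Then $\Phi'X'$ has entries in $\widetilde\fm$, so the $m\times m$ matrix
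$$\Phi''X''=\Phi X-\Phi'X'$$
is invertible. But its rank is at most $m-1$, a contradiction.
\end{proof}

We now choose $Y$. Identify $V$ with $\BC^n$. We require that
\begin{equation}\label{general}
\bigl(Y\otimes_\BC\kappa(F_m)\bigr)\cap E(F,F_m)=0
\end{equation}
for each of the finitely many pairs $(F,F_m)$ as in Lemma \ref{codim}. By the lemma, each such condition is implied by the nonvanishing of a nonzero polynomial, with coefficients in $\kappa(F_m)$, in the entries of a basis of $Y$. Expanding the coefficients in a basis of $\kappa(F_m)$ over $\BC$ shows that a general $Y$ satisfies all the conditions.

Flags do not depend on the choice of linear coordinates. So we may and do assume that $Y$ is spanned by $\partial_1,\dots,\partial_m$, and we regard $\kappa^m$ as the subspace $Y\otimes\kappa$ of $\kappa^n$.

\section{Lines}\label{seclines}

In this section $F$ is a flag of length $j\leq 2m$, and $v,\kappa,\bx$ are as above. We use lines in the last member of $F$ that are limits of lines through the generic point of affine space. This will let us specialize bounds on numbers of poles.

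\begin{definition}
A \emph{line for $F$} is a triple $(L,u,y)$, where $L\supset K$ is an algebraically closed field, $u$ is a valuation of $L$ extending $v$, and $y\in\cO_u^n$ is a vector such that
\begin{itemize}
\item[(L1)] $f_i(x+sy)=f_i(x)$ in $L[s]$ for all $i\in I(F)$, and
\item[(L2)] the residue $\by$ of $y$ satisfies $\trdeg_\kappa\kappa(\by)\geq n-c$.
\end{itemize}
We write $\Lambda\supset\kappa$ for the residue field of $u$. It is algebraically closed.
\end{definition}

\begin{lemma}\label{exist}
There exists a line for $F$.
\end{lemma}

\begin{proof}
Regard $y$ as a vector of indeterminates. Condition (L1) consists of at most $jd\leq c$ homogeneous equations of positive degree in $y$. Let $\mathfrak q\subset K[y]$ be a minimal prime over them. It is homogeneous, and $\dim K[y]/\mathfrak q\geq n-c$.

Let $B$ be the image of $\cO_v[y]$ in $K[y]/\mathfrak q$. Its graded pieces are finitely generated torsion free modules over a valuation ring, so they are free. Hence $B/\fm_vB$ and $K[y]/\mathfrak q$ have the same Hilbert function, and therefore the same dimension. Choose a prime $\mathfrak P\supset\fm_vB$ with $\dim B/\mathfrak P\geq n-c$. Let $L$ be an algebraic closure of the fraction field of $B$, and let $\cO_u\subset L$ be a valuation ring dominating $B_{\mathfrak P}$. It dominates $\cO_v$, so $u$ extends $v$. Finally $\kappa[\by]=B/\mathfrak P$, which gives (L2).
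\end{proof}

The \emph{Gauss extension} $\hat u$ of $u$ to $L(s)$ assigns to a polynomial the least value of a coefficient. Its residue field is $\Lambda(s)$.

\begin{lemma}\label{gauss}
Given a line for $F$, let $\iota:K\to L(s)$ be the embedding $x\mapsto x+sy$. Then $\hat u\circ\iota=v$. Consequently $\iota$ induces an embedding of residue fields
$$\lambda:\kappa\to\Lambda(s),\qquad\lambda(g(\bx))=g(\bx+s\by)\quad\text{for } g\in R.$$
\end{lemma}

\begin{proof}
Put $v^*=\hat u\circ\iota$. For $g\in R$, the polynomial $g(x+sy)$ has coefficients in $\cO_u$ and constant term $g$. Thus
\begin{equation}\label{dom}
0\leq v^*(g)\leq v(g).
\end{equation}
Choose a set $z$ of $n-j$ variables $x_a$ whose residues are algebraically independent. Then $v$ vanishes on the nonzero elements of $\BC[z]$, and by \eqref{dom} so does $v^*$. By (L1), $v^*(f_i)=v(f_i)$ for $i\in I(F)$.

These $j$ values are linearly independent. So in a sum $\sum_\alpha p_\alpha(z)f_{i_1}^{\alpha_1}\cdots f_{i_j}^{\alpha_j}$ the nonzero terms have distinct values, and these values are the same for $v$ and $v^*$. It follows that $R_0=\BC[z,f_{i_1},\dots,f_{i_j}]$ is a polynomial ring in $n$ variables on which $v^*=v$.

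As $K$ is algebraic over the fraction field of $R_0$, every element of $K$ has the form $g/h$ with $g\in R$ and $h\in R_0\setminus\{0\}$. By \eqref{dom}, $v^*\leq v$ on $K$. Applying this to inverses gives $v^*=v$.
\end{proof}

Fix a line for $F$. We call a point $\sigma\in\Lambda$
\begin{itemize}
\item a \emph{root} if $f_i(\bx+\sigma\by)=0$ for some $i\notin S(F)$,
\item \emph{exceptional} if $\trdeg_\BC\BC(\bx+\sigma\by)<n-j-1$,
\item \emph{heavy} if $\omega(\bx+\sigma\by)>\omega(F)+T$,
\item a \emph{pole} of a finite tuple $\psi$ of elements of $\kappa$ if it is a pole of some entry of $\lambda(\psi)$.
\end{itemize}
Such points are always counted without multiplicity, and the point at infinity is not counted.

\begin{lemma}\label{count}
On every line for $F$ the following hold.
\begin{itemize}
\item[(a)] There are at least $\rank J(\bx)-c$ roots.
\item[(b)] There are at most $c$ exceptional points.
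\item[(c)] There are at most $k/8$ heavy points.
\item[(d)] Let $\sigma$ be a root that is neither exceptional nor heavy. Then $F$ has an extension $F'$ by one step, with $\omega(F')\leq\omega(F)+T$, such that an element of $\kappa$ is integral for $F'$ if and only if $\sigma$ is not a pole of it.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=\rank J(\bx)$. Since $\lambda$ is an embedding, $J(\bx+s\by)$ has rank $\rho$ over $\Lambda(s)$, and $f_i(\bx+s\by)$ is the zero polynomial exactly when $i\in S(F)$. Let $\delta:\Lambda\to\Omega_{\Lambda/\BC}$ and $\delta':\Lambda\to\Omega_{\Lambda/\kappa}$ be the universal derivations. By (L2), the space
$$Z=\Bigl\{b\in\Lambda^n:\sum_ab_a\,\delta'\by_a=0\Bigr\}$$
has dimension at most $c$.

(a) Choose a nonzero $\tau\in\BC$ with $\rank J(\bx+\tau\by)=\rho$. The differentials
$$\delta'\bigl(f_i(\bx+\tau\by)\bigr)=\tau\sum_a(\partial_af_i)(\bx+\tau\by)\,\delta'\by_a$$
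span a space of dimension at least $\rho-\dim Z$. So the elements $f_i(\bx+\tau\by)$ have transcendence degree at least $\rho-c$ over $\kappa$. Each of them is either zero or the product of $f_i(\bx)\in\kappa$ with factors $1-\tau/\sigma$, where $\sigma$ is a root. Hence they lie in the field generated over $\kappa$ by the roots, and there are at least $\rho-c$ roots.

(b) Consider the pencil of linear maps
$$M_\sigma:\Lambda^n\to\Omega_{\Lambda/\BC},\qquad b\mapsto\sum_ab_a(\delta\bx_a+\sigma\,\delta\by_a).$$
We have $\dim\ker M_0=j$, so $\dim\ker M_\sigma\leq j$ for all but finitely many $\sigma$. For $\sigma\neq0$, projecting to $\Omega_{\Lambda/\kappa}$ shows that $\ker M_\sigma\subset Z$. The restricted pencil $M_\sigma|_Z$ has its maximal rank away from the zeros of a nonzero minor, which is a polynomial in $\sigma$ of degree at most $\dim Z$. Therefore $\rank M_\sigma\geq n-j$ for all but at most $c$ values of $\sigma$. When this inequality holds, the differentials
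$$\delta(\bx_a+\sigma\by_a)=\delta\bx_a+\sigma\,\delta\by_a+\by_a\,\delta\sigma$$
span a space of dimension at least $n-j-1$, so $\sigma$ is not exceptional.

(c) The difference $\omega(\bx+\sigma\by)-\omega(F)$ is the sum of two nonnegative terms: the number of $i\notin S(F)$ with $f_i(\bx+\sigma\by)=0$, and $\rho-\rank J(\bx+\sigma\by)$. Summed over $\sigma$, the first term gives at most $Nd$. The second term is at most the order of vanishing at $\sigma$ of a fixed nonzero $\rho\times\rho$ minor of $J(\bx+s\by)$, and this minor has degree at most $Nd$. So the number of heavy points is at most $2Nd/T=k/8$.

(d) The ring $A_j$ is integral over $\BC[\bx]$, so $\lambda(A_j)\subset\Lambda[s]$. Let $\fp$ be the kernel of the map $A_j\to\Lambda$ given by $\lambda$ followed by evaluation at $\sigma$. It contains some $f_i(\bx)\neq0$, and $\dim A_j/\fp\geq n-j-1$. So $\fp$ has height one and defines an extension $F'$. The embedding $A_j/\fp\to\Lambda$ sends the class of $\bx$ to $\bx+\sigma\by$, whence $\omega(F')=\omega(\bx+\sigma\by)\leq\omega(F)+T$. The elements of $\kappa$ without a pole at $\sigma$ form a ring that contains the discrete valuation ring $(A_j)_\fp$ and does not contain $1/f_i(\bx)$. This ring therefore equals $(A_j)_\fp$.
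\end{proof}

For a finite tuple $\psi$ of elements of $\kappa$, let $P_F(\psi)$ be the supremum, over all lines for $F$, of the number of poles of $\psi$.

\begin{lemma}\label{special}
Let $F'$ be an extension of $F$ of length at most $2m$. Suppose that the entries of $\psi$ are integral for $F'$, and let $\bar\psi$ be the tuple of their residues in $\kappa(F')$. Then $P_{F'}(\bar\psi)\leq P_F(\psi)$.
\end{lemma}

\begin{proof}
Let $(L,u',y)$ be a line for $F'$, with residue field $\Lambda'$ and embedding $\lambda'$. Let $v'$ be the valuation of $K$ defined by $F'$. Then $v$ is obtained from $v'$ by dividing its value group by a convex subgroup $\Delta$. Let $u$ be obtained from $u'$ by dividing by the convex subgroup generated by $\Delta$. Then $u$ extends $v$, and $\cO_{u'}\subset\cO_u$. Moreover $u'$ is the composition of $u$ with a valuation $w$ of the residue field $\Lambda$ of $u$, and the residue field of $w$ is $\Lambda'$.

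The triple $(L,u,y)$ is a line for $F$. Indeed, (L1) holds because $I(F)\subset I(F')$. Condition (L2) holds because elements of $\cO_w$ whose residues are algebraically independent over $\kappa(F')$ are algebraically independent over $\kappa(F)$. Let $\lambda$ be the embedding attached to this line. The Gauss extension of $u'$ is the composition of $\hat u$ and $\hat w$. So the entries of $\lambda(\psi)$ lie in $\cO_{\hat w}$, and their residues are the entries of $\lambda'(\bar\psi)$.

Let $p\in\Lambda[s]$ be the least common denominator of $\lambda(\psi)$, scaled so that $\hat w(p)=0$. Its residue $\bar p\neq0$ is a common denominator of $\lambda'(\bar\psi)$. Up to a unit of $\cO_w$, the polynomial $p$ is a product of powers of at most $P_F(\psi)$ linear polynomials of value zero. Hence $\bar p$ has at most $P_F(\psi)$ distinct zeros.
\end{proof}

\section{Logarithmic derivatives have many poles}\label{secpoles}

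This is the only section in which the generality of $Y$ is used.

\begin{proposition}\label{poles}
Let $F$ be a flag of length at most $m$ with $\omega(F)\leq mT$, and put $g=\prod_{i\notin S(F)}f_i$. If $\theta\in\kappa(F)^m$ has an entry equal to $1$, then
$$P_F\bigl(\theta_1,\dots,\theta_m,\theta[g]\bigr)>\frac{3k}8 .$$
\end{proposition}

\begin{proof}
Suppose not. We construct flags $F=F_0,F_1,\dots,F_m$, each extending the previous one by one step, such that $\omega(F_l)\leq(m+l)T$ and the tuple
$$\psi_l=\bigl(\theta_1,\dots,\theta_m,\ \theta[g],\ \theta[h_1],\dots,\theta[h_l]\bigr)$$
of elements of $\kappa(F)$ is integral for $F_l$. Here the $h_l$ are given by \eqref{hl}. There is nothing to check for $l=0$.

Suppose that $F_l$ has been constructed and $l<m$. On a line for $F$, a pole of $\psi_l$ is either a pole of $\psi_0$ or a zero of the nonzero polynomial $(h_1\cdots h_l)(\bx+s\by)$. By Lemma \ref{special}, the residue $\bar\psi_l$ in $\kappa(F_l)$ therefore satisfies
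$$P_{F_l}(\bar\psi_l)\leq P_F(\psi_l)\leq\frac{3k}8+d\,|S(F_l)| .$$
Let $\rho_l$ be the rank of the image of $J$ over $\kappa(F_l)$. By \eqref{numbers},
$$\rho_l-d\,|S(F_l)|\geq k-d\,\omega(F_l)\geq k-2mTd\geq\frac{3k}4 .$$
Take a line for $F_l$, which exists by Lemma \ref{exist}. By Lemma \ref{count}, the number of roots on it that are not exceptional, not heavy and not poles of $\bar\psi_l$ is at least
$$(\rho_l-c)-c-\frac k8-\frac{3k}8-d\,|S(F_l)|\geq\frac k4-2c>0 .$$
Let $F_{l+1}$ be the extension given by such a root in Lemma \ref{count}(d). Its weight is at most $(m+l+1)T$. The tuple $\bar\psi_l$ is integral for $F_{l+1}$, and hence so is $\psi_l$.

It remains to treat $\theta[h_{l+1}]$. Write $g=h_1\cdots h_{l+1}g'$ with $g'=\prod_{i\notin S(F_{l+1})}f_i$. The residue of $g'(\bx)$ in $\kappa(F_{l+1})$ is nonzero, so $\theta[g']$ is integral for $F_{l+1}$. Hence so is
$$\theta[h_{l+1}]=\theta[g]-\theta[h_1]-\dots-\theta[h_l]-\theta[g'] .$$
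This completes the construction.

The residue of $\theta$ in $\kappa(F_m)^n$ now lies in both $E(F,F_m)$ and $Y\otimes\kappa(F_m)$. It is nonzero, because one of its entries is $1$. This contradicts \eqref{general}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $\xi=(\xi_1,\dots,\xi_m)$ be new variables. For $g\in R$ and $H\in K[\xi]$, put
$$g*H=\sum_{\alpha\in\mathbb N^m}\frac{1}{\alpha!}\,\frac{\partial^{|\alpha|}g}{\partial x^\alpha}\,\frac{\partial^{|\alpha|}H}{\partial\xi^\alpha}\in K[\xi].$$
By Taylor's formula, $H\mapsto g*H$ is the $K$-linear operator obtained from $g$ by substituting $x_a+\partial/\partial\xi_a$ for $x_a$, $1\leq a\leq m$. In particular $(gg')*H=g*(g'*H)$.

Fix a nonzero $G\in\BC[\xi]$ of degree at most $m$. Then $f*G$ is nonzero, it has the same degree in $\xi$ as $G$, and its constant term is $G(\partial_1,\dots,\partial_m)f$. We must show that this constant term is nonzero.

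Let $F$ be a flag and let $H\in K[\xi]$ be nonzero. Define $\init_F(H)\in\kappa(F)[\xi]$ by dividing $H$ by a coefficient of least valuation and taking residues. This is a nonzero polynomial, well defined up to a scalar. Put
$$e(F)=\deg\init_F(f*G).$$

\begin{lemma}\label{step}
Let $F$ be a flag of length $j<m$ with $\omega(F)\leq jT$ and $e(F)\geq1$. Then $F$ has an extension $F'$ of length $j+1$ with $\omega(F')\leq(j+1)T$ and $e(F')<e(F)$.
\end{lemma}

\begin{proof}
Put
$$g=\prod_{i\notin S(F)}f_i,\qquad H=\Bigl(\prod_{i\in S(F)}f_i\Bigr)*G,$$
so that $f*G=g*H$. By \eqref{numbers}, the coefficients of $H$ are elements of $R$ of degree at most $d\,|S(F)|\leq k/8$.

Let $e$ be the degree of $\init_F(H)$. Let $h\in R$ be a nonzero constant multiple of a coefficient of $H$ of least valuation, and let $\bar H\in\kappa[\xi]$ be the residue of $H/h$. Then $(f*G)/h$ has coefficients in $\cO_v$. Its residue is $g(\bx)U$, where
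\begin{equation}\label{U}
U=\sum_\alpha\frac{1}{\alpha!\,g(\bx)}\,\frac{\partial^{|\alpha|}g}{\partial x^\alpha}(\bx)\,\frac{\partial^{|\alpha|}\bar H}{\partial\xi^\alpha}.
\end{equation}
The polynomials $U$ and $\bar H$ have the same part of top degree. Hence $U$ is proportional to $\init_F(f*G)$, and $e=e(F)\geq1$.

Choose a monomial $\xi^\beta$ of degree $e-1$ that divides a monomial of degree $e$ occurring in $\bar H$. Let $\theta_a$ be the coefficient of $\xi^\beta$ in $\partial\bar H/\partial\xi_a$, that is, $\beta_a+1$ times the coefficient of $\xi_a\xi^\beta$ in $\bar H$. Some $\theta_a$ is nonzero. Taking for $h$ the coefficient of $\xi_a\xi^\beta$ in $H$ multiplied by $\beta_a+1$, we may assume that $\theta_a=1$. By \eqref{U}, the coefficients of $\xi^\beta$ in $U$ and $\bar H$ are related by
\begin{equation}\label{next}
U_\beta=\bar H_\beta+\theta[g].
\end{equation}

Regard $H/h$ and $\bar H$ as tuples of coefficients. On a line for the trivial flag, $H/h$ has at most $\deg h\leq k/8$ poles. So $P_F(\bar H)\leq k/8$ by Lemma \ref{special}. By Proposition \ref{poles}, there is a line for $F$ on which $(\theta,\theta[g])$ has more than $3k/8$ poles. At most $k/8$ of them are poles of $\bar H$, at most $c\leq k/8$ are exceptional, and at most $k/8$ are heavy. Let $\sigma$ be one of the others.

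Since $\sigma$ is not a pole of $\bar H$, it is not a pole of $\theta$. So it is a pole of $\theta[g]$, and $g(\bx+\sigma\by)=0$. Thus $\sigma$ is a root. Let $F'$ be the extension given by Lemma \ref{count}(d). It has weight at most $(j+1)T$. The coefficients of $\bar H$ are integral for $F'$, and $\theta[g]$ is not. Hence the coefficients of $U$ in degree $e$ are integral for $F'$, while $U_\beta$ is not, by \eqref{next}.

Finally, $\init_{F'}(f*G)$ is obtained from $U$ by dividing by a coefficient of least order along the new divisor and taking residues. This least order is negative, so all the terms of degree $e$ disappear. Therefore $e(F')<e$.
\end{proof}

The trivial flag has weight zero and $e(F)=\deg G\leq m$. Starting from it and applying Lemma \ref{step} at most $m$ times, we reach a flag $F$ for which $\init_F(f*G)$ is a nonzero constant. So the constant term of $f*G$ is nonzero, as required.

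The operators of degree at most $m$ in $\Sym(Y)$ form a space of dimension $\binom{2m}m$, and we have shown that this space maps injectively to $\partial^*(f)$. This proves Theorem \ref{main}.\qed

\section{Multiples}\label{secmult}

Here we prove Proposition \ref{multiples}. We restrict to an affine subspace on which some of the divisors become triangular, and then count leading monomials as in \cite{GKKS,Forbes}.

Let $f_1,\dots,f_k$ be the given divisors of $f$. Choose $p\in\BC^n$ such that $f(p)\neq0$ and the Jacobian matrix of the $f_i$ has rank $k$ at $p$. Near $p$, the level set of $(f_1,\dots,f_k)$ through $p$ has dimension $n-k$.

For $l=0,\dots,q$ we construct vectors $y_1,\dots,y_l\in\BC^n$ and indices $i_1,\dots,i_l$ such that, for each $a\leq l$, the polynomial
$$f_{i_a}(p+t_1y_1+\dots+t_ly_l)$$
involves $t_a$ and does not involve $t_{a+1},\dots,t_l$. Suppose this has been done for some $l<q$. We require of $y$ that the $l$ polynomials $f_{i_a}(p+t_1y_1+\dots+t_ly_l+ty)$ do not involve $t$. There are $\binom{l+d}{d-1}$ monomials of degree at most $d$ in $t_1,\dots,t_l,t$ that are divisible by $t$. So the requirement consists of at most $l\binom{l+d}{d-1}<k$ homogeneous equations of positive degree in $y$. Their solution set has dimension greater than $n-k$ at the origin. It therefore contains a vector $y$ with $f_i(p+y)\neq f_i(p)$ for some $i$. Take $y_{l+1}=y$ and $i_{l+1}=i$.

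Let $\tilde f=f(p+t_1y_1+\dots+t_qy_q)$, which is nonzero. Use the lexicographic order with $t_q>\dots>t_1$. The leading monomial of the restriction of $f_{i_a}$ is divisible by $t_a$, and it divides the leading monomial of $\tilde f$. So the latter is divisible by $t_1\cdots t_q$. The $2^q$ derivatives of $\tilde f$ with respect to subsets of the variables then have distinct leading monomials, so they are linearly independent. They are restrictions of elements of $\partial^*(f)$, and hence $\dim\partial^*(f)\geq2^q$.

For the second assertion, suppose that $r$ linearly independent polynomials of degree at most $d$ have transcendence degree $k$. Choose an affine subspace of dimension $k$ on which they still have transcendence degree $k$. Its image in $\BC^r$ is Zariski dense in the image of $\BC^n$, so the restricted polynomials remain linearly independent. Thus $r\leq\binom{k+d}{d}$. For fixed $d$ this gives $k=\Omega(r^{1/d})$, and the first assertion applies with $q=\Omega(k^{1/d})=\Omega(r^{1/d^2})$.\qed

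\end{document}
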